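\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathfrak B}
\newcommand{\LL}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\dB}{\mathrm d_B}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Optimal H\"older exponents for linear embeddings of sets with finite box-counting dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a compact subset of a Banach space with box-counting dimension $d<\infty$ and thickness exponent $\tau$, and let $k>2d$. For $\tau<1$, Margaris and Robinson [arXiv:1811.03872] showed that almost every linear map into $\R^k$ has a $\theta$-H\"older inverse on the image of $X$ if $\theta<(1-\frac{2d}{k})\frac{1-\tau}{1+\tau}$. We remove the restriction on $\tau$ and enlarge the range to $\theta<(1-\frac{2d}{k})\max\{\frac1{1+d},\frac{2-\tau}{2+\tau}\}$. We then show that specially chosen maps achieve a still larger range when $\tau>0$; in a Hilbert space such maps exceed the exponent of Hunt and Kaloshin. Both Banach space ranges are optimal, up to their endpoints, for all $d>0$, $\tau$ and $k$. We also prove that the dual thickness never exceeds the box-counting dimension.
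\end{abstract}

\section{Introduction}

A compact subset of a Banach space with finite box-counting dimension can be mapped injectively into a Euclidean space by a bounded linear map. This paper determines how regular the inverse can be guaranteed to be. Injectivity goes back to Ma\~n\'e \cite{Man}, and H\"older continuity of the inverse to Ben-Artzi et al.\ \cite{BA} in finite dimensions and to Foias \& Olson \cite{FO} in Hilbert spaces. We start with the two quantities in terms of which the answer is expressed. Throughout, $\B$ is a real Banach space, $X\subset\B$ is a compact set with at least two points, and $|\cdot|$ is the Euclidean norm.

\begin{definition}
Write $N(X,\epsilon)$ for the least number of closed $\epsilon$-balls centred in $X$ that cover $X$, and $\Delta(X,\epsilon)$ for the least dimension of a linear subspace of $\B$ that is within distance $\epsilon$ of every point of $X$. The (upper) box-counting dimension and the thickness exponent of $X$ are
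\[
\dB(X)=\limsup_{\epsilon\to0}\frac{\log N(X,\epsilon)}{-\log\epsilon},
\qquad
\tau(X)=\limsup_{\epsilon\to0}\frac{\log \Delta(X,\epsilon)}{-\log\epsilon}.
\]
\end{definition}

Taking the span of the centres of a cover shows that $0\le\tau(X)\le\dB(X)$.

For $\theta>0$ we let $\G_\theta(X,k)$ be the set of those $L\in\LL(\B,\R^k)$ for which there is a constant $C_L$ with
\begin{equation}\label{holder}
\|x-y\|\le C_L|Lx-Ly|^\theta\qquad\text{for all }x,y\in X.
\end{equation}
This is an $F_\sigma$ set in the operator norm. We measure its size in the sense of Hunt, Sauer \& Yorke \cite{HSY}.

\begin{definition}
A Borel set $G\subset\LL(\B,\R^k)$ is prevalent if there is a compactly supported probability measure $\mu$ on $\LL(\B,\R^k)$ such that, for every $L_0\in\LL(\B,\R^k)$, we have $L_0+\Lambda\in G$ for $\mu$-almost every $\Lambda$. The complement of a prevalent set is called shy.
\end{definition}

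In particular $\mu$-almost every map lies in a prevalent set, and no set is both prevalent and shy. The thickness exponent is due to Hunt and Kaloshin \cite{HK}, who used it as follows.

\begin{theorem}[Hunt \& Kaloshin, 1999]\label{HKthm}
If $\B$ is a Hilbert space and $k>2\dB(X)$, then $\G_\theta(X,k)$ is prevalent for
\[
0<\theta<\frac{k-2\dB(X)}{k(1+\tau(X)/2)}.
\]
\end{theorem}

Their argument for Banach spaces, which would give $\tau(X)$ in place of $\tau(X)/2$, has a gap (see \cite{MR}). This led Robinson \cite{Rob} to a different exponent.

\begin{definition}
For $\vartheta>0$ let $\Delta^*_\vartheta(X,\epsilon)$ be the least dimension of a subspace $U\subset\B^*$ with the following property: if $x,y\in X$ and $\|x-y\|\ge\epsilon$, then $|\phi(x-y)|\ge\epsilon^{1+\vartheta}$ for some $\phi\in U$ of norm one. The dual thickness of $X$ is
\[
\tau^*(X)=\lim_{\vartheta\to0}\ \limsup_{\epsilon\to0}\frac{\log\Delta^*_\vartheta(X,\epsilon)}{-\log\epsilon}.
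\]
\end{definition}

By monotonicity the limit in $\vartheta$ is also a supremum.

\begin{theorem}[Robinson, 2009]\label{Robthm}
If $k>2\dB(X)$, then $\G_\theta(X,k)$ is prevalent for
\[
0<\theta<\frac{k-2\dB(X)}{k(1+\tau^*(X))}.
\]
\end{theorem}

Margaris and Robinson \cite{MR} pointed out an error in the proof of the bound $\tau^*(X)\le\dB(X)$ in \cite{Rob}. They established $\tau^*(X)\le2\dB(X)$ and left the original inequality open. Their main theorem avoids the dual thickness.

\begin{theorem}[Margaris \& Robinson, 2018]\label{MRthm}
If $\tau(X)<1$, $k>2\dB(X)$ and
\[
0<\theta<\frac{1-\tau(X)}{1+\tau(X)}\cdot\frac{k-2\dB(X)}{k},
\]
then $\G_\theta(X,k)$ has full measure for a probability measure constructed from $X$.
\end{theorem}

They ask for an extension to $\tau(X)\ge1$ that improves on their Theorem 2.4, which gives one embedding with $[(1+\dB(X))(1+\tau(X)/2)]^{-1}$ in place of the first factor. To state our answer, put
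\[
\sigma(d,\tau)=
\begin{cases}
\min\left\{d,\dfrac{2\tau}{2-\tau}\right\}&\text{if }\tau<2,\\[2mm]
d&\text{if }\tau\ge2,
\end{cases}
\]
so that
\[
\frac1{1+\sigma(d,\tau)}=\max\left\{\frac1{1+d},\frac{2-\tau}{2+\tau}\right\}.
\]

\begin{theorem}\label{main}
Let $X$ be a compact subset of a Banach space with $d=\dB(X)<\infty$, let $\sigma=\sigma(d,\tau(X))$, and let $k>2d$ be an integer.
\begin{enumerate}
\item[(i)] The set $\G_\theta(X,k)$ is prevalent if
\[
0<\theta<\frac{k-2d}{k(1+\sigma)}.
\]
\item[(ii)] The set $\G_\theta(X,k)$ is non-empty if
\[
0<\theta<\frac{k-2d}{k+(k-1)\sigma}.
\]
\item[(iii)] If the space is a Hilbert space and $k\ge2$, then $\G_\theta(X,k)$ is non-empty if
\[
0<\theta<\frac{k-2d}{k+(k-2)\tau(X)/2}.
\]
\end{enumerate}
Moreover $\tau^*(X)\le d$, and (i) and (ii) also hold with $\tau^*(X)$ in place of $\sigma$.
\end{theorem}

Part (i) applies for every thickness and strictly enlarges the range in Theorem \ref{MRthm} whenever $0<\tau(X)<1$. For example, as $k\to\infty$ the limiting exponent for $\tau(X)=1/2$ rises from $1/3$ to at least $3/5$, and for $\tau(X)=1$ it is at least $1/3$ however large $d$ is. The version of (i) with $\tau^*(X)$ is Theorem \ref{Robthm}. Parts (ii) and (iii) go beyond the exponents of Theorems \ref{Robthm} and \ref{HKthm} whenever the relevant thickness is positive, at the price of prevalence.

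Pinto de Moura \& Robinson \cite{DR} used `orthogonal' sequences to show that Theorems \ref{HKthm} and \ref{Robthm} are sharp in the limit $k\to\infty$ (see also \cite[Section 4]{MR}). In finite-dimensional spaces, Rossi \& Shmerkin \cite{RS} studied the size of the set of exceptional projections. Our second theorem gives sharpness for each fixed $k$ and each pair $(d,\tau)$.

\begin{theorem}\label{sharp}
Let $d>0$, $0\le\tau\le d$ and $\sigma=\sigma(d,\tau)$.
\begin{enumerate}
\item[(i)] There is a compact $X\subset c_0$ with $\dB(X)=d$ and $\tau(X)=\tau$ such that, for every integer $k>2d$, the set $\G_\theta(X,k)$ is
\[
\text{shy if }\ \theta>\frac{k-2d}{k(1+\sigma)},
\qquad
\text{empty if }\ \theta>\frac{k-2d}{k+(k-1)\sigma}.
\]
\item[(ii)] There is a compact $X\subset\ell_2$ with $\dB(X)=d$ and $\tau(X)=\tau$ such that, for every integer $k>2d$, the set $\G_\theta(X,k)$ is
\[
\text{shy if }\ \theta>\frac{k-2d}{k(1+\tau/2)},
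\qquad
\text{empty if }\ \theta>\frac{k-2d}{k+(k-2)\tau/2}.
\]
\end{enumerate}
\end{theorem}

Thus a positive exponent depending only on the thickness is available for large $k$ precisely when $\tau<2$. Also, since $\sigma>\tau$ for $0<\tau<d$, the gap in \cite{HK} cannot be filled: the range $\theta<(k-2d)/(k(1+\tau))$ fails in $c_0$.

In Section \ref{S2} we construct maps of small rank that separate the points of $X$ at a single scale. In Section \ref{S3} we combine the scales, first at random and then by minimising an energy, and obtain Theorem \ref{main}. Section \ref{S4} contains the examples that prove Theorem \ref{sharp}. The letter $C$ denotes constants, independent of the scale, that may change from line to line.

\section{Separating points at a single scale}\label{S2}

For $r>0$ let $Z(r)=\{z\in X-X:\|z\|\ge r\}$.

\begin{definition}
Let $h,t\ge0$. The set $X$ has property $S(h,t)$ if there is a constant $C$ such that for each $r\in(0,1]$ there are a positive integer $m\le Cr^{-t}$ and a linear map $T\colon\B\to\R^m$ with
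\[
\|T\|\le1\qquad\text{and}\qquad|Tz|\ge C^{-1}r^{1+h}\quad\text{for all }z\in Z(r).
\]
\end{definition}

It suffices to check this for small $r$, because a map that works for $r_0$ also works on $[r_0,1]$ once $C$ is increased. Maps of this kind are used in \cite[Section 2]{MR}; the gain here lies in the values of $h$ and $t$.

\begin{proposition}\label{sep}
Let $d=\dB(X)<\infty$. Then $\tau^*(X)\le d$, and $X$ has property $S(t/2,t)$ whenever $t>\tau^*(X)$ or $t>\sigma(d,\tau(X))$. If $\B$ is a Hilbert space, then $X$ has property $S(0,t)$ whenever $t>\tau(X)$.
\end{proposition}

We use John's theorem in the following form (see \cite[Lecture 3]{BallIntro}). Every $m$-dimensional normed space $V$ carries an inner product whose norm satisfies $\|v\|\le|v|\le\sqrt m\,\|v\|$, and for which there are finitely many $u_j\in V$ and $c_j>0$ such that each $\langle\cdot,u_j\rangle$ has norm one in $V^*$ and
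\begin{equation}\label{john}
\sum_jc_j=m,\qquad \sum_jc_j\langle v,u_j\rangle u_j=v\quad\text{for all }v\in V.
\end{equation}

\subsection{Separation when $\dB(X)$ is finite}

The bound $\tau^*(X)\le2\dB(X)$ comes from using one functional for each pair of points in a net. The next lemma shows that far fewer are needed. Its proof adapts the girth argument for greedy graph spanners of Alth\"ofer et al.\ \cite{ADDJS}.

\begin{lemma}\label{girth}
Let $x_1,\dots,x_N\in\B$, $r>0$ and $\ell\in\N$. There is a set $\mathcal F$ of at most $2N^{1+1/\ell}$ norm-one functionals such that, whenever $\|x_i-x_j\|\ge r$, some $f\in\mathcal F$ satisfies $|f(x_i-x_j)|\ge r/(2\ell)$.
\end{lemma}

\begin{proof}
Start with $\mathcal F$ empty and with the edgeless graph on $\{1,\dots,N\}$. As long as some pair $\{i,j\}$ violates the conclusion, add it as an edge, and add to $\mathcal F$ a norm-one functional with $|f(x_i-x_j)|=\|x_i-x_j\|\ge r$. No pair is chosen twice, so the process stops.

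Suppose that the final graph has a cycle of length at most $2\ell$, and let $f$ be the functional added with its earliest edge. The increment of $f$ along that edge has modulus at least $r$. All the other edges were chosen when $f$ was already in $\mathcal F$, so the increments along them have modulus less than $r/(2\ell)$. This is impossible, since the increments around a cycle sum to zero.

Now suppose that there are more than $N(N^{1/\ell}+1)$ edges. Repeatedly deleting vertices of degree at most $N^{1/\ell}+1$ leaves a non-empty graph in which every degree exceeds $N^{1/\ell}+1$. More than $N$ non-backtracking walks of length $\ell$ start from any of its vertices, so two of them have the same endpoint. Their union contains a cycle of length at most $2\ell$, a contradiction. Hence $\#\mathcal F\le N(N^{1/\ell}+1)\le2N^{1+1/\ell}$.
\end{proof}

\begin{lemma}\label{dual}
We have $\tau^*(X)\le\dB(X)$, and $X$ has property $S(t/2,t)$ for every $t>\tau^*(X)$.
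\end{lemma}

\begin{proof}
Fix $d'>\dB(X)$ and $\ell\in\N$. Cover $X$ by $N\le Cr^{-d'}$ balls of radius $\epsilon=r/(16\ell)$, and apply Lemma \ref{girth} to their centres with $r/2$ in place of $r$. If $x,y\in X$ and $\|x-y\|\ge r$, then the corresponding centres are at least $r/2$ apart, so some $f\in\mathcal F$ satisfies
\[
|f(x-y)|\ge\frac r{4\ell}-2\epsilon=\frac r{8\ell}.
\]
For each $\vartheta>0$ this exceeds $r^{1+\vartheta}$ when $r$ is small. Taking the span of $\mathcal F$ gives $\tau^*(X)\le d'(1+1/\ell)$, and we let $\ell\to\infty$ and $d'\to\dB(X)$.

For the second assertion choose $\tau^*(X)<t'<t$ and $\vartheta=(t-t')/2$. For small $r$ there is a subspace $U\subset\B^*$ of dimension $m\le r^{-t'}$ as in the definition of $\Delta^*_\vartheta(X,r)$. Let $\phi_1,\dots,\phi_m$ be an orthonormal basis for John's inner product on $U$, and put $Tx=(\phi_1(x),\dots,\phi_m(x))$. Then
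\[
|Tx|=\sup\{\phi(x):\phi\in U,\ |\phi|\le1\}.
\]
It follows that $\|T\|\le1$ and that $|Tz|\ge r^{1+\vartheta}/\sqrt m\ge r^{1+t/2}$ on $Z(r)$.
\end{proof}

\subsection{Separation when $\tau(X)<2$}

The Auerbach basis used in \cite{MR} loses a factor $m$ on an $m$-dimensional subspace. We replace it by the following classical fact, which underlies the Kadec--Snobar theorem \cite{GG,KS} and loses only $\sqrt m$.

\begin{lemma}\label{KSlem}
If $V\subset\B$ has dimension $m$, there is a linear map $T\colon\B\to\R^m$ with $\|T\|\le\sqrt m$ and $|Tv|\ge\|v\|$ for all $v\in V$.
\end{lemma}

\begin{proof}
Identify $V$, with John's inner product, with $\R^m$. Extend each functional $\langle\cdot,u_j\rangle$ in \eqref{john} to some $f_j\in\B^*$ of norm one, and set $Tx=\sum_jc_jf_j(x)u_j$. Then $Tv=v$ on $V$, so $|Tv|\ge\|v\|$. If $|y|=1$, then
\[
\langle Tx,y\rangle\le\Big(\sum_jc_jf_j(x)^2\Big)^{1/2}\Big(\sum_jc_j\langle u_j,y\rangle^2\Big)^{1/2}\le\sqrt m\,\|x\|.\qedhere
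\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{sep}]
Lemma \ref{dual} gives $\tau^*(X)\le d$ and covers $t>\tau^*(X)$, hence also $t>d$.

Suppose that $\tau(X)<2$ and $t>2\tau(X)/(2-\tau(X))$. Then $\tau'=2t/(2+t)$ lies in $(\tau(X),2)$, so $\Delta(X,\epsilon)\le K\epsilon^{-\tau'}$ for some $K$ and all $\epsilon\le1$. Choose $c\in(0,1)$ with $\sqrt K\,c^{1-\tau'/2}\le1/8$. For small $r$ put $\epsilon=cr^{1+t/2}$, and take a subspace $V$ of dimension $m=\Delta(X,\epsilon)\ge1$ within $\epsilon$ of every point of $X$. Then
\[
m\le Kc^{-\tau'}r^{-t}\qquad\text{and}\qquad\epsilon\sqrt m\le r/8.
\]
Let $T$ be given by Lemma \ref{KSlem}. For $z\in Z(r)$ there is a $v\in V$ with $\|z-v\|\le2\epsilon$, and so
\[
|Tz|\ge\|v\|-2\epsilon\sqrt m\ge r-4\epsilon\sqrt m\ge r/2.
\]
The map $T/\sqrt m$ therefore gives property $S(t/2,t)$.

In a Hilbert space, let $T$ be the orthogonal projection onto a subspace of dimension $\Delta(X,r/4)\le Cr^{-t}$ that is within $r/4$ of every point of $X$. Then $|Tz|\ge r/2$ on $Z(r)$, which gives $S(0,t)$.
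\end{proof}

\section{Embeddings into $\R^k$}\label{S3}

We deduce Theorem \ref{main} from the following statement.

\begin{proposition}\label{general}
Suppose that $X$ has property $S(h,t)$ and that $k>2d$, where $d=\dB(X)$.
\begin{enumerate}
\item[(i)] The set $\G_\theta(X,k)$ is prevalent if $0<\theta<\dfrac{k-2d}{k(1+h+t/2)}$.
\item[(ii)] It is non-empty if $k\ge2$ and $0<\theta<\dfrac{k-2d}{k(1+h+t/2)-t}$, and also if $k=1$ and $0<\theta<1-2d$.
\end{enumerate}
\end{proposition}

In this section $r_n=2^{-n}$ and $\delta_n=r_n^{1/\theta}$, and $T_n\colon\B\to\R^{m_n}$ is the map provided by $S(h,t)$ at scale $r_n$. We first reduce \eqref{holder} to finitely many conditions at each scale.

\begin{lemma}\label{nets}
Given $d'>d$, there are sets $S_n\subset Z(r_n)$ with $\#S_n\le C(n/\delta_n)^{2d'}$ and the following property. If $L\in\LL(\B,\R^k)$ satisfies $|Lz|\ge\delta_n$ on $S_n$ for all large $n$, then $L\in\G_\theta(X,k)$.
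\end{lemma}

\begin{proof}
Cover $X$ by at most $C(n/\delta_n)^{d'}$ balls of radius $\delta_n/(4n)$. The differences of pairs of these balls cover $X-X$ and have diameter at most $\delta_n/n$. Form $S_n$ by choosing one point of $Z(r_n)$ from each difference that meets $Z(r_n)$.

If $L$ is as stated, there is an $n_0\ge2\|L\|$ such that $|Lz|\ge\delta_n/2$ on $Z(r_n)$ for all $n\ge n_0$. Given a non-zero $z\in X-X$, take the least $n\ge n_0$ with $\|z\|\ge r_n$. With $K=\max\{2,2^{n_0}\operatorname{diam}X\}$ we obtain
\[
\|z\|\le Kr_n=K\delta_n^\theta\le K(2|Lz|)^\theta.\qedhere
\]
\end{proof}

\subsection{A measure based on the separating maps}

Once the maps $T_n$ are available, part (i) follows by the Borel--Cantelli argument of Hunt and Kaloshin \cite{HK}. If $\xi$ is uniformly distributed in the Euclidean unit ball of $\R^m$, then its one-dimensional marginals have density at most
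\[
\Big(\int_{-1}^1(1-x^2)^{(m-1)/2}\,\mathrm dx\Big)^{-1}\le\sqrt m,
\]
because the integrand is at least $1/2$ for $|x|<m^{-1/2}$. Hence, for $u\ne0$, $b\in\R$ and $\epsilon>0$,
\begin{equation}\label{slab}
\mathbb P\big(|b+\langle\xi,u\rangle|\le\epsilon\big)\le2\sqrt m\,\epsilon/|u|.
\end{equation}

\begin{proof}[Proof of Proposition \ref{general}(i)]
Choose $d'>d$ such that
\[
\kappa=\frac{k-2d'}\theta-k(1+h+t/2)>0,
\]
and take $S_n$ from Lemma \ref{nets}. Let $\xi_{i,n}$ be independent and uniform in the unit ball of $\R^{m_n}$, and let $\mu$ be the law of $\Lambda=(\Lambda_1,\dots,\Lambda_k)$, where
\[
\Lambda_ix=\sum_{n=1}^\infty n^{-2}\langle\xi_{i,n},T_nx\rangle.
\]
The series converges uniformly in operator norm. So $\Lambda$ is a continuous function on a product of compact balls, and $\mu$ has compact support.

Fix $L_0$ and put $L=L_0+\Lambda$. For $z\in S_n$, condition on all $\xi_{i,n'}$ with $n'\ne n$ and apply \eqref{slab} to each of the $k$ coordinates. This gives
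\[
\mathbb P(|Lz|<\delta_n)\le\left(\frac{2n^2\sqrt{m_n}\,\delta_n}{|T_nz|}\right)^k\le Cn^{2k}\delta_n^kr_n^{-k(1+h+t/2)}.
\]
The probability that $|Lz|<\delta_n$ for some $z\in S_n$ is therefore at most $Cn^{2k+2d'}r_n^\kappa$, which is summable. The Borel--Cantelli lemma and Lemma \ref{nets} show that $L\in\G_\theta(X,k)$ almost surely.
\end{proof}

\subsection{Embeddings that minimise an energy}

For $k=1$ and $k=2$ we can do better than a random choice by using two theorems of Ball \cite{Ball91,Ball01}.

\begin{theorem}[Ball, 1991 and 2001]\label{ball}
Let $w_1,\dots,w_M>0$.
\begin{enumerate}
\item[(a)] Given unit vectors $z_1,\dots,z_M$ in a real normed space, there is a functional $\phi$ with $\|\phi\|\le\sum_jw_j$ and $|\phi(z_j)|\ge w_j$ for all $j$.
\item[(b)] Given unit vectors $z_1,\dots,z_M$ in a complex Hilbert space, there is a vector $\zeta$ with $|\zeta|^2\le\sum_jw_j^2$ and $|\langle z_j,\zeta\rangle|\ge w_j$ for all $j$.
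\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem 2]{Ball91} applied to the dual of the span of the $z_j$, followed by a Hahn--Banach extension. Kadets \cite{Kad} showed that the natural dimension-free analogue for $k=3$ fails. The next lemma is a substitute in which a power of the dimension appears. Extremal arguments are familiar in plank problems; see for instance Ortega-Moreno's proof \cite{OM} of (b). Ours uses the fact that $|y|^{2-p}$ is strictly superharmonic on $\R^k\setminus\{0\}$ when $2<p<k$.

\begin{lemma}\label{plank}
Suppose that $2<p<k$ or that $p=k=2$. Let $H$ be a finite-dimensional real Hilbert space. For $n=1,\dots,N$ let $\Sigma_n\subset H$ be finite, let $P_n$ be an orthogonal projection of rank $m_n\ge1$, and let $\rho_n,\delta_n>0$, where $|P_nu|\ge\rho_n$ for all $u\in\Sigma_n$. Then there is a linear map $A\colon H\to\R^k$ such that $|Au|\ge\delta_n$ for all $n$ and all $u\in\Sigma_n$, and
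\begin{equation}\label{planknorm}
\|A\|^2\le C_{k,p}\sum_{n=1}^N\left(\frac{\delta_n}{\rho_n}\right)^2(\#\Sigma_n)^{2/p}\,m_n^{1-2/p},
\end{equation}
where $C_{k,p}$ depends only on $k$ and $p$.
\end{lemma}

\begin{proof}
If $p=k=2$, apply Theorem \ref{ball}(b) in the complexification of $H$ to the vectors $u/|u|$, $u\in\Sigma_n$, with weights $\delta_n/\rho_n$. The map $Au=\langle u,\zeta\rangle\in\mathbb C=\R^2$ has the required properties.

Now let $2<p<k$. Put $w_n=\delta_n^p/\rho_n^2$ and
\[
F(A)=\frac{k-p}{2k}\|A\|_{\HS}^2+\frac1{p-2}\sum_{n=1}^N\sum_{u\in\Sigma_n}w_n|Au|^{2-p},
\]
where $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. The function $F$ is continuous with values in $[0,\infty]$, is finite somewhere, and tends to infinity with $\|A\|_{\HS}$. It therefore has a minimiser $A$, and $Au\ne0$ for every $u$ in the sum.

Fix $v\in H$. The function $y\mapsto F(A+\langle v,\cdot\rangle y)$ on $\R^k$ is smooth near $0$ and has a minimum there, so its Laplacian at $0$ is non-negative. The Laplacian of $|y|^{2-p}/(p-2)$ is $-(k-p)|y|^{-p}$, while the quadratic term contributes $(k-p)|v|^2$. Thus
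\begin{equation}\label{second}
\sum_{n=1}^N\sum_{u\in\Sigma_n}w_n\frac{\langle v,u\rangle^2}{|Au|^p}\le|v|^2\qquad\text{for all }v\in H.
\end{equation}
Fix $n$, keep only the terms with that index, and sum \eqref{second} over an orthonormal basis of the range of $P_n$. Since $w_n|P_nu|^2\ge\delta_n^p$, we get
\begin{equation}\label{trace}
\sum_{u\in\Sigma_n}\left(\frac{\delta_n}{|Au|}\right)^p\le m_n.
\end{equation}
If instead we take $v=u\in\Sigma_n$ in \eqref{second} and keep a single term, we get $|Au|^p\ge w_n|u|^2\ge\delta_n^p$. This is the required lower bound.

Finally, the derivative of $\lambda\mapsto F(\lambda A)$ vanishes at $\lambda=1$, which means that
\[
\frac{k-p}k\|A\|_{\HS}^2=\sum_{n=1}^N\left(\frac{\delta_n}{\rho_n}\right)^2\sum_{u\in\Sigma_n}\left(\frac{\delta_n}{|Au|}\right)^{p-2}.
\]
By H\"older's inequality and \eqref{trace}, the inner sum is at most $(\#\Sigma_n)^{2/p}m_n^{1-2/p}$. This proves \eqref{planknorm} with $C_{k,p}=k/(k-p)$.
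\end{proof}

\begin{proof}[Proof of Proposition \ref{general}(ii)]
We will choose $d'>d$, take $S_n$ from Lemma \ref{nets}, and find a constant $K$ for which all the sets
\[
\mathcal K_N=\{L:\ \|L\|\le K,\ \ |Lz|\ge\delta_n\text{ for }z\in S_n,\ n\le N\}
\]
are non-empty. These sets decrease, and by the Banach--Alaoglu theorem they are compact in the topology of pointwise convergence. They then have a common element, which lies in $\G_\theta(X,k)$ by Lemma \ref{nets}.

If $k=1$, choose $d'$ with $\theta<1-2d'$. Apply Theorem \ref{ball}(a) to the vectors $z/\|z\|$, $z\in S_n$, $n\le N$, with weights $\delta_n/r_n$. We may take
\[
K=\sum_{n=1}^\infty\#S_n\,\frac{\delta_n}{r_n}\le C\sum_{n=1}^\infty n^{2d'}r_n^{(1-2d')/\theta-1}<\infty.
\]

If $k=2$ put $p=2$, and if $k\ge3$ take $p\in(2,k)$ close to $k$. With $d'$ close to $d$ we can arrange that
\[
\kappa=\frac{p-2d'}\theta-p(1+h+t/2)+t>0.
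\]
Let $H$ be the orthogonal sum of $\R^{m_1},\dots,\R^{m_N}$, let $P_n$ be the projection onto the $n$th summand, and define $\Phi\colon\B\to H$ by $\Phi x=(n^{-1}T_nx)_{n\le N}$. Then $\|\Phi\|\le2$. Lemma \ref{plank} applies with $\Sigma_n=\Phi(S_n)$ and $\rho_n=r_n^{1+h}/(Cn)$, and the $n$th term of \eqref{planknorm} is at most
\[
C\left(\frac{n\delta_n}{r_n^{1+h}}\right)^2\left(\frac n{\delta_n}\right)^{4d'/p}r_n^{-t(1-2/p)}=Cn^{2+4d'/p}\,r_n^{2\kappa/p}.
\]
This is summable over all $n$. Hence $A\Phi\in\mathcal K_N$ for a constant $K$ independent of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Propositions \ref{sep} and \ref{general}. For (i) and (ii) take $h=t/2$, with $t$ slightly larger than $\sigma$ or than $\tau^*(X)$. The two denominators become $k(1+t)$ and $k+(k-1)t$, and the latter equals $1$ when $k=1$. For (iii) take $h=0$ and $t$ slightly larger than $\tau(X)$.
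\end{proof}

\section{Sharpness of the exponents}\label{S4}

Fix $d>0$ and $\tau\in[0,d]$. We treat the two parts of Theorem \ref{sharp} together by setting
\[
(\B,q,s)=(c_0,\,1,\,\sigma(d,\tau))\qquad\text{or}\qquad(\B,q,s)=(\ell_2,\,2,\,\tau).
\]
In both cases $0\le s\le d$. Put $a=s/q$, and for integers $k>2d$ put
\[
\gamma_0(k)=\frac{k(1+a)-s}{k-2d},\qquad\gamma_1(k)=\frac{k(1+a)}{k-2d}.
\]
Theorem \ref{sharp} now reads as follows.

\begin{proposition}\label{example}
There is a compact $X\subset\B$ with $\dB(X)=d$ and $\tau(X)=\tau$ such that, for every integer $k>2d$, the set $\G_\theta(X,k)$ is empty if $\theta\gamma_0(k)>1$ and shy if $\theta\gamma_1(k)>1$.
\end{proposition}

Let $(e_i)$ be the standard basis of $\B$. Since $\B^*=\ell_q$, every $L\in\LL(\B,\R^k)$ satisfies
\begin{equation}\label{summable}
\|L\|^q\le\sum_i|Le_i|^q<\infty,
\end{equation}
and any choice of the vectors $Le_i$ for which the sum is finite defines such a map. As in \cite{BA,DR}, this forces $L$ to be small on most members of a long `orthogonal' sequence. We add to the sequence two finite sets whose sum is a fine grid in a coordinate subspace, so that the image of a grid point nearly cancels one of these small values. The two sets come from the classical device of splitting binary digits into two classes.

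\subsection{`Orthogonal' sequences with grids attached}

A \emph{label} is a pair $(J,\iota)$, where $J\subset\N$ is finite, $\#J>2d$ and $\iota\in\{0,1\}$. Assign to each integer $n>2d$ a label with $J\subset\{1,\dots,n\}$, in such a way that every label is used infinitely often. We now describe the $n$th block, suppressing $n$ from most of the notation.

Let $(J,\iota)$ be the label of $n$, and put
\[
k=\#J,\quad\gamma=\gamma_\iota(k),\quad b=\gamma-1-a,\quad\alpha=\frac{d\gamma}{kb},\quad\beta=\frac{d\gamma-s}{kb}.
\]
We have $b\ge(2d(1+a)-s)/(k-2d)>0$ and $kb=2d\gamma-(1-\iota)s$. Therefore
\begin{equation}\label{ab}
\alpha>0,\qquad\beta>0,\qquad1-\alpha-\beta=\frac{\iota s}{kb}\ge0.
\end{equation}
Next set
\[
\nu=2^n,\quad r=r_n=2^{-\nu},\quad m=\lceil r^{-s}\rceil,
\]
\[
\eta=n^{-3}r^{1+a},\quad D=\lceil b\nu\rceil,\quad\delta=2^{-D}\eta,
\]
so that
\begin{equation}\label{delta}
\frac{r^\gamma}{2n^3}\le\delta\le r^\gamma.
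\end{equation}

Choose disjoint sets $P,Q\subset\{1,\dots,D\}$ with
\begin{equation}\label{digits}
\big|\#(P\cap[1,j])-\alpha j\big|\le1,\qquad\big|\#(Q\cap[1,j])-\beta j\big|\le1
\end{equation}
for $0\le j\le D$, and with $P\cup Q=\{1,\dots,D\}$ if $\iota=0$. For instance, put $j$ in $P$ when $\lfloor\alpha j\rfloor>\lfloor\alpha(j-1)\rfloor$. Then put the $i$th remaining integer in $Q$ when $\lfloor\beta'i\rfloor>\lfloor\beta'(i-1)\rfloor$, where $\beta'=\beta/(1-\alpha)\le1$. Define
\begin{align*}
U&=\Big\{\eta\Big(l+\sum_{j\in P}\xi_j2^{-j}\Big):\ l\in\mathbb Z,\ |l|\le n^4,\ \xi_j\in\{0,1\}\Big\},\\
W&=\Big\{\eta\sum_{j\in Q}\xi_j2^{-j}:\ \xi_j\in\{0,1\}\Big\},\qquad\Gamma=U+W.
\end{align*}
We regard $U^J$, $W^J$ and $\Gamma^J$ as subsets of $E_J=\operatorname{span}\{e_j:j\in J\}$.

Take pairwise disjoint sets $I_n\subset\{n+1,n+2,\dots\}$ with $\#I_n=m$, and let
\[
X_n=U^J\cup\{re_i-w:\ i\in I_n,\ w\in W^J\}.
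\]
Because $I_n$ does not meet $J$,
\begin{equation}\label{diff}
re_i-g\in X_n-X_n\quad\text{and}\quad\|re_i-g\|\ge r\qquad(i\in I_n,\ g\in\Gamma^J).
\end{equation}

In $c_0$ we add a set $Y_n$ whose only purpose is to make the thickness exactly $\tau$. It consists of $r$ times the rows of a Hadamard matrix (entries $\pm1$, orthogonal rows) of order $M=2^{\lfloor\tau\nu\rfloor}$, placed in the first $M$ coordinates. In $\ell_2$ we let $Y_n$ be empty. Finally,
\[
X=\{0\}\cup\bigcup_{n>2d}(X_n\cup Y_n).
\]
The $n$th block is finite and its points have norm at most $3n^2r_n$, so $X$ is compact.

\subsection{Dimension and thickness}

Given a small $\epsilon>0$, call $n$ \emph{active} if $3n^2r_n>\epsilon$. All other blocks lie within $\epsilon$ of the origin. An active $n$ is $O(\log\log(1/\epsilon))$. Consequently the number of active blocks is $\epsilon^{-o(1)}$, and so is any factor of the form $C^{n^2}$, uniformly over active $n$.

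\begin{lemma}\label{box}
$\dB(X)=d$.
\end{lemma}

\begin{proof}
We claim that for $0<\epsilon\le1$ the set $X_n$ can be split into at most $C^{n^2}\epsilon^{-d}$ pieces of $\ell_\infty$-diameter at most $\epsilon$, where $C$ depends only on $d$.

First let $\epsilon=\epsilon_j=2^{-j}\eta$ with $0\le j\le D$. Split the two parts of $X_n$ by fixing the integers $l$, the index $i$, and all digits in positions up to $j$. By \eqref{digits} the number of pieces is at most
\[
2^k\big[(2n^4+1)^k2^{k\alpha j}+m2^{k\beta j}\big].
\]
Let $\lambda=\min\{1,j/(b\nu)\}$, so that $\lambda b\nu\le j\le\lambda b\nu+1$. Then
\[
2^{k\alpha j}\le2^kr^{-\lambda d\gamma},\qquad m2^{k\beta j}\le2^{k+1}r^{-(1-\lambda)s-\lambda d\gamma},
\]
whereas
\[
\epsilon_j^{-d}\ge r^{-d(1+a+\lambda b)}=r^{-(1-\lambda)d(1+a)-\lambda d\gamma}.
\]
Since $0\le s\le d$ and $k\le n$, the claim holds for $\epsilon=\epsilon_j$. At the cost of a factor $2^d$ it holds for all $\epsilon\in[\delta,\eta]$. For $j=D$ the pieces are single points, so it also holds for $\epsilon<\delta$. For $\eta<\epsilon\le r$ use the splitting with $j=0$ and the bound $m\le2\epsilon^{-d}$. For $\epsilon>r$ do the same for $U^J$, and note that the rest of $X_n$ has $\ell_\infty$-diameter at most $r$. This proves the claim.

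An element of $X_n-X_n$ has at most $n+2$ non-zero coordinates, so the claim remains true in the norm of $\B$ with a larger $C$. The set $Y_n$ lies within $\epsilon$ of $0$ if $r\le\epsilon$, and otherwise has at most $\epsilon^{-\tau}\le\epsilon^{-d}$ points. Summing over the active blocks gives $N(X,\epsilon)\le\epsilon^{-d-o(1)}$.

Conversely, $U^J$ is $\delta$-separated and has at least $2^{k(\alpha D-1)}\ge2^{-k}r^{-d\gamma}$ points, so $N(X,\delta/3)\ge2^{-k}r^{-d\gamma}$. Let $n\to\infty$ with the label fixed. By \eqref{delta} we have $\log\delta/\log r\to\gamma$, and hence $\dB(X)\ge d$.
\end{proof}

For the thickness we need two standard estimates; compare \cite[Section 4.1]{MR} for the first and \cite{Alon} for the second.

\begin{lemma}\label{widths}\hfill
\begin{enumerate}
\item[(a)] If $m$ orthonormal vectors in a Hilbert space lie within $1/2$ of a finite-dimensional subspace $V$, then $\dim V\ge3m/4$.
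\item[(b)] For $0<\zeta<1$, the standard basis of $\ell_\infty^m$ lies within $\zeta$ of a subspace of dimension at most $6\zeta^{-2}\log(2m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The orthogonal projection $\Pi$ onto $V$ satisfies $|\Pi u|^2\ge3/4$ for each of the given vectors $u$, and its trace is $\dim V$.

(b) Let $l=\lceil4\zeta^{-2}\log(2m)\rceil$, and choose $v_1,\dots,v_m$ independently and uniformly from $\{\pm l^{-1/2}\}^l$. For $i\ne j$, Hoeffding's inequality gives
\[
\mathbb P(|\langle v_i,v_j\rangle|>\zeta)\le2e^{-l\zeta^2/2}\le\frac1{2m^2}.
\]
So for some choice the Gram matrix of the $v_i$ is entrywise within $\zeta$ of the identity. Its column space has dimension at most $l\le6\zeta^{-2}\log(2m)$.
\end{proof}

\begin{lemma}\label{thick}
$\tau(X)=\tau$.
\end{lemma}

\begin{proof}
To approximate an active block $X_n\cup Y_n$ to within $\epsilon$, we start with $E_J$, which has dimension at most $n$. If $r\le\epsilon$, nothing more is needed. If $r>\epsilon$, we add the span of $Y_n$, of dimension at most $\epsilon^{-\tau}$, and a subspace within $\epsilon$ of all the vectors $re_i$, $i\in I_n$.

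In $\ell_2$ this last subspace can be the span of those vectors, of dimension $m\le2\epsilon^{-\tau}$. In $c_0$ we use either their span or Lemma \ref{widths}(b), and need dimension at most
\[
6\log(2m)\min\{r^{-s},(r/\epsilon)^2\}\le6\log(2m)\,\epsilon^{-2s/(2+s)}\le C2^n\epsilon^{-\tau}.
\]
Here the minimum has been bounded by the geometric mean with weights $2/(2+s)$ and $s/(2+s)$, and $2s/(2+s)\le\tau$ by the definition of $\sigma(d,\tau)$. Adding the subspaces over the active blocks gives $\Delta(X,\epsilon)\le\epsilon^{-\tau-o(1)}$.

For the reverse inequality in $\ell_2$, note that $re_i\in X$ for $i\in I_n$. Lemma \ref{widths}(a) gives $\Delta(X,r/2)\ge\frac34r^{-\tau}$. In $c_0$, the map $x\mapsto M^{-1/2}(x_1,\dots,x_M)$ has norm one into the Euclidean space $\R^M$ and takes $r^{-1}Y_n$ to an orthonormal basis. Hence $\Delta(X,r/2)\ge\frac34M\ge\frac38r^{-\tau}$.
\end{proof}

\subsection{Failure of the H\"older estimate}

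\begin{proof}[Proof of Proposition \ref{example}]
By Lemmas \ref{box} and \ref{thick}, only the statements about $\G_\theta(X,k)$ remain. Fix $k>2d$ and a label $(J,\iota)$ with $\#J=k$. Say that an index $n$ with this label is \emph{bad} for $L\in\LL(\B,\R^k)$ if there are $i\in I_n$, $u\in E_J$ and $g\in\Gamma^J$ such that
\[
Lu=L(re_i)\qquad\text{and}\qquad\|u-g\|_\infty\le\delta.
\]
In that case, by \eqref{diff} and \eqref{delta}, the point $z=re_i-g\in X-X$ satisfies
\[
\|z\|\ge r,\qquad|Lz|=|L(u-g)|\le k\|L\|r^{\gamma_\iota(k)}.
\]
So if infinitely many $n$ with this label are bad for $L$, then $L\notin\G_\theta(X,k)$ whenever $\theta\gamma_\iota(k)>1$.

\smallskip
\emph{Emptiness.} Let $L$ be arbitrary. The vectors $Le_i$ span its range, so we can choose $J$ with $\#J=k$ and $L(E_J)=L(\B)$. Let $n$ have the label $(J,0)$. By \eqref{summable} there is an $i\in I_n$ with $|Le_i|\le Cm^{-1/q}\le Cr^a$. A fixed right inverse of $L\colon E_J\to L(\B)$ then gives $u\in E_J$ with $Lu=L(re_i)$ and
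\[
\|u\|_\infty\le Cr^{1+a}=Cn^3\eta.
\]
Since $P\cup Q=\{1,\dots,D\}$, the set $\Gamma$ contains every multiple of $\delta$ in $[-n^4\eta,n^4\eta]$. Hence every large $n$ with this label is bad for $L$.

\smallskip
\emph{Shyness.} Take $J=\{1,\dots,k\}$, and let $\mathcal N$ be the set of $n$ with label $(J,1)$. The sets $J$ and $I_n$, $n\in\mathcal N$, are pairwise disjoint. Define a random map $\Lambda$ by choosing the vectors $\Lambda e_i\in\R^k$ independently, as follows:
\begin{itemize}
\item for $i\in J$, uniformly in the unit ball $B^k$;
\item for $i\in I_n$ with $n\in\mathcal N$, uniformly in $n^{-2}r_n^aB^k$;
\item for all other $i$, equal to $0$.
\end{itemize}
The $q$th powers of these radii have sum at most $k+2\sum_nn^{-2q}<\infty$. By \eqref{summable}, $\Lambda$ is a continuous function on a product of compact balls, so its law has compact support.

Fix $L_0$ and put $L=L_0+\Lambda$. Almost surely $L\colon E_J\to\R^k$ has an inverse $R$. We condition on $\Lambda e_1,\dots,\Lambda e_k$, which fixes $R$, and identify $E_J$ with $\R^k$. Constants may now depend on $L_0$ and $R$.

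Let $n\in\mathcal N$. By \eqref{summable}, at least $m/2$ indices $i\in I_n$ satisfy $|L_0e_i|\le Cr^a$. For such an $i$, the vector $u_i=RL(re_i)$ is uniformly distributed on a translate $\mathcal E_i$ of the ellipsoid $n\eta R(B^k)$, and $\mathcal E_i\subset[-Cn^3\eta,Cn^3\eta]^k$.

Consider the cells $\eta(l+[0,1)^k)$ with $l\in\mathbb Z^k$. In units of $\eta$, the set $\mathcal E_i$ is a translate of a fixed ellipsoid dilated by $n$. For large $n$, therefore, the cells contained in $\mathcal E_i$ make up at least half of its volume, and they all have $\|l\|_\infty\le n^4$. In each of these cells the set $\Gamma^J+[0,\delta)^k$ occupies the proportion $2^{-k(D-\#P-\#Q)}$. By \eqref{ab} and \eqref{digits},
\[
D-\#P-\#Q\le(1-\alpha-\beta)D+2\le\frac{s\nu}k+3.
\]
It follows that
\[
\mathbb P\big(u_i\in\Gamma^J+[0,\delta)^k\big)\ge\tfrac12\,8^{-k}r^s.
\]
There are at least $r^{-s}/2$ such indices $i$, and the $u_i$ are independent. Thus each large $n\in\mathcal N$ is bad with probability at least $1-\exp(-8^{-k}/4)$.

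Under our conditioning these events are independent for different $n$. By the second Borel--Cantelli lemma, infinitely many of them occur almost surely. Removing the conditioning, we conclude that if $\theta\gamma_1(k)>1$, then for every $L_0$ we have $L_0+\Lambda\notin\G_\theta(X,k)$ almost surely.
\end{proof}

\section{Conclusion}

Over all compact subsets of Banach spaces with box-counting dimension $d>0$ and thickness $\tau$, the supremum of the H\"older exponents that can be guaranteed for the inverse of a linear embedding into $\R^k$, $k>2d$, is
\[
\frac{k-2d}{k(1+\sigma(d,\tau))}\quad\text{for a prevalent set of maps,}
\]
and
\[
\frac{k-2d}{k+(k-1)\sigma(d,\tau)}\quad\text{for at least one map.}
\]
This answers the question of Margaris and Robinson about thickness $\tau\ge1$, and Lemma \ref{dual} answers their question about the dual thickness.

We have not considered what happens when $\theta$ equals one of the critical values. It would also be interesting to find the corresponding exponents in other fixed spaces, such as $\ell_p$ with $2<p<\infty$.

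\end{document}
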